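\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbf P}
\newcommand{\Q}{\bar\Phi}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp error rates for multiple testing under negative dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chi, Ramdas and Wang bounded the false discovery rate (FDR) of the Benjamini--Hochberg procedure at level $\alpha$ by about $\alpha\log(1/\alpha)$ for negatively dependent null p-values. They asked whether the logarithm disappears when all p-values are negatively dependent. We show that it does under negative Gaussian dependence. As $\alpha\downarrow0$, the worst-case FDR over all dimensions, correlations and non-null marginals is $(2+o(1))\alpha$, and over one-sided z-tests it is $(1+o(1))\alpha$. The constant $2$ refutes their conjectured bound. Under negative association or negative regression dependence, the worst case remains $(1+o(1))\alpha\log(1/\alpha)$. We also find the exact worst-case type-I error of the Simes test under weak negative dependence, for every dimension and every $\alpha\le0.1$, and we lower its correction factor from $3.4$ to about $2.6$.
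\end{abstract}

\tableofcontents

\section{Introduction}

The Simes test \citep{S86} and the Benjamini--Hochberg (BH) procedure \citep{BH95} are valid under independence and under positive regression dependence. With $K$ arbitrarily dependent p-values, their error rates can be inflated by a factor of about $\log K$ \citep{H83,BY01}. For negative dependence, the first guarantees that do not grow with $K$ are due to Chi, Ramdas and Wang \citep{CRW}. Under weak negative dependence of the nulls, they bounded the type-I error of the Simes test by $\alpha+2\alpha^2+O(\alpha^3)$ and by $3.4\alpha$. Through the linking theorem of Su \citep{Su}, they obtained
\begin{equation}\label{eq:crw}
\FDR\le\alpha\big(\log(1/\alpha)+3.18\big).
\end{equation}

The logarithm is needed if the non-nulls may depend on the nulls in any way \citep{Su}. Whether it is needed when the whole vector is negatively dependent was left open. The \emph{BH conjecture for negative dependence} \citep[Section~7]{CRW} asserts that under negative Gaussian dependence the FDR is at most the proportion of nulls times the Simes bound. An example with two hypotheses and FDR $3\alpha/4$ \citep[Section~4.1.2]{RV} rules out the proportion of nulls. Two substantive questions remain, the second of which is also posed in \citep{CRW}. Is the FDR at most $\alpha+O(\alpha^2)$? Is it at most a constant times $\alpha$? We show that the answers are no and yes, and we identify the leading constants (Table~\ref{tab}).

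\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Dependence of all the p-values & Previous upper bound & Worst case\\
\midrule
Negative Gaussian, one-sided z-tests & $\alpha\log(1/\alpha)$ & $\alpha$\\
Negative Gaussian, any non-null marginals & $\alpha\log(1/\alpha)$ & $2\alpha$\\
Negative association or regression dependence & $\alpha\log(1/\alpha)$ & $\alpha\log(1/\alpha)$\\
\bottomrule
\end{tabular}
\caption{Leading term of the FDR as $\alpha\downarrow0$, after taking the supremum over $K$.}\label{tab}
\end{table}

Gaussian dependence has recently received much attention. Dobriban \citep{Dob} showed that BH can exceed its level for two-sided Gaussian tests. Lei \citep{Lei} constructed one-sided z-tests, with correlations of both signs, whose FDR has order $\alpha\sqrt{\log(1/\alpha)}$. Thus Gaussianity alone gives no constant factor. Wei \citep{Wei} proved an upper bound of order $\alpha\log(1/\alpha)$ for all correlation matrices, and matched Lei's rate in factor models. Shang and Guo \citep{SG} treat correlations that decay with the distance between indices. Closest to our setting, Lyu and Wang \citep{LW} proved the bound $\alpha+\alpha^2/2+O(\alpha^3)$ for non-positive correlations under the global null. With non-nulls present, they proved a stability bound for fixed $K$ and correlations not too close to $\pm1$. Like theirs, our proof regresses the other statistics on one null. To make it uniform in $K$ and in the correlations, we use a Gaussian integration by parts that holds a statistic fixed only when it is close to a rejection threshold.

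Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:simes} treats the Simes test. Section~\ref{sec:fdr} states the FDR results and gives the extremal examples. The upper bounds are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} lists what remains open.

\section{Dependence notions and notation}\label{sec:def}

Let $\bP=(P_1,\dots,P_K)$ be indexed by $\cK=\{1,\dots,K\}$. The set $\cN\subseteq\cK$ of true nulls has size $K_0$, and $\p(P_i\le t)\le t$ for $i\in\cN$ and $t\in[0,1]$. The other marginals are unrestricted. Monotonicity is meant in the non-strict sense. For a level $\alpha\in(0,1)$, put
\[
t_k=k\alpha/K,\qquad N(t)=|\{j\in\cK:P_j\le t\}|.
\]

For uniform p-values, \emph{weak negative dependence} \citep{CRW} is the condition
\begin{equation}\label{eq:wnd}
\p(P_j\le t\text{ for all }j\in C)\le t^{|C|}\qquad\text{for all $C\subseteq\cK$ and $t\in(0,1)$}.
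\end{equation}
The vector $\bP$ is \emph{negatively associated} if bounded increasing functions of disjoint sets of coordinates have non-positive covariance \citep{JP}. It is \emph{negative regression dependent} if, for each $j$, the other coordinates are stochastically decreasing in $P_j$ \citep{BSS}. Each of these two properties implies \eqref{eq:wnd} for the nulls.

Both properties hold if $\bP$ is \emph{negatively Gaussian dependent}. This means that $P_j=f_j(X_j)$, where the $f_j$ are decreasing, $X\sim\mathrm N(0,\Sigma)$, $\Sigma_{jj}=1$, and $\Sigma_{jl}\le0$ for $j\ne l$. \emph{One-sided z-tests} are the case $f_j(x)=\Q(x+\mu_j)$, with $\mu_j\le0$ for nulls. Here $\Q=1-\Phi$ is the standard normal tail. We write $\varphi$ for the density and $c=\Q^{-1}$.

We use two standard facts. First, if a Gaussian vector has non-positive correlations, then the number of its coordinates above given thresholds has variance at most its mean. Second, the hazard rate $\chi=\varphi/\Q$ is increasing and convex \citep{Sam}, with $\chi'(0)=2/\pi$ and $x\le\chi(x)\le x+1$ for $x\ge0$. In particular,
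\begin{equation}\label{eq:haz}
\frac{\log(t/t')}{c(t')+1}\le c(t')-c(t)\le\frac{\log(t/t')}{c(t)}\qquad\text{for }0<t'<t<1/2.
\end{equation}
Also $c(t)\le\sqrt{2\log(1/t)}$, and the ratio of the two sides tends to one as $t\downarrow0$.

\section{The Simes test under weak negative dependence}\label{sec:simes}

In this section all hypotheses are null. The Simes test rejects if $S_K(\bP)=\min_kKP_{(k)}/k\le\alpha$, that is, if $N(t_k)\ge k$ for some $k$. Let $\beta_m(t)=\binom Kmt^m$, and define recursively
\begin{equation}\label{eq:rec}
q_k=\min_{1\le m\le k}\binom km^{-1}\Big(\beta_m(t_k)-\sum_{j<k}\binom jmq_j\Big),\qquad s_K(\alpha)=\sum_{k=1}^Kq_k.
\end{equation}
By induction, $q_k\ge0$. The choice $m=k$ gives $q_k\le\binom Kkt_k^k$, which is the $k$-th term of the bound in \citep[Theorem~2]{CRW}. Using only $m=1$ gives the bound of Hommel \citep{H83}.

\begin{theorem}[Exact Simes error]\label{th:simes}
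For every $K$ and $\alpha$, the maximum of $\p(S_K(\bP)\le\alpha)$ over all $\bP$ satisfying \eqref{eq:wnd} is $s_K(\alpha)\wedge1$. If $\alpha\le0.1$, the maximum is attained with exactly uniform marginals.
\end{theorem}

Since $q_1=\alpha$, and $q_2=2\alpha^2(1-1/K)$ for $\alpha\le1/4$, the coefficient $2$ of $\alpha^2$ in \citep{CRW} cannot be improved. The proof solves a linear program in binomial moments, a classical device for Bonferroni-type inequalities \citep{Pre}.

\begin{proof}
\emph{Upper bound.} Let $p_k$ be the probability that $k$ is the first index with $N(t_k)\ge k$. By \eqref{eq:wnd},
\begin{equation}\label{eq:lp}
\sum_{j\le k}\binom jmp_j\le\E\binom{N(t_k)}m\le\beta_m(t_k).
\end{equation}
Put $\Delta_k=\sum_{j\le k}(q_j-p_j)$, and let $m$ attain the minimum in \eqref{eq:rec}. Then $\sum_{j\le k}\binom jm(q_j-p_j)\ge0$. Summation by parts gives $\binom km\Delta_k\ge\sum_{j<k}\binom j{m-1}\Delta_j$. Hence $\Delta_k\ge0$ for all $k$, by induction.

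\emph{Attainment.} For $t\in[t_{k-1},t_k]$, let $q_k(t)$ be the minimum in \eqref{eq:rec} with $t$ in place of $t_k$. It increases continuously from $0$ to $q_k$. Take disjoint events of probabilities $q_1,q_2,\dots$, stopping if the total mass reaches one. On the $k$-th event, give $k$ uniformly chosen p-values a common value with sub-distribution function $q_k(t)$. Set all other p-values to one. The resulting count $N^0$ has $\E\binom{N^0(t)}m\le\beta_m(t)$, which is equivalent to \eqref{eq:wnd} by exchangeability. The test rejects on each of the events.

\emph{Uniform marginals.} Let $\alpha\le0.1$, so that $s_K(\alpha)<1$. Write $(k)_m=m!\binom km$. As $(k-1)_{m-1}\ge(k/e)^{m-1}$, the slope of $\E N^0(t)$ on $(t_{k-1},t_k)$ is at most
\[
\max_{m\le k}\frac{Km(k\alpha)^{m-1}}{(k-1)_{m-1}}\le K\max_m m(e\alpha)^{m-1}=K.
\]
Let $Z_u=\lfloor u+\zeta\rfloor$, with $\zeta$ an independent uniform. For $t\le\alpha$, let $u(t)$ be the largest $u\in[0,Kt]$ with $\E[N^0(t)\vee Z_u]=Kt$. The slope bound makes $u(t)$ increasing. Assign the jump times of $N(t)=N^0(t)\vee Z_{u(t)}$ to the p-values in random order, and draw the remaining p-values independently and uniformly from $(\alpha,1]$. The marginals are uniform, and the test rejects with probability at least $s_K(\alpha)$.

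It remains to check \eqref{eq:wnd}. Let $t\le\alpha$, $z=Kt$ and $m\ge2$. If $z\le m-1$, then $(N(t))_m=(N^0(t))_m$ and we are done. Otherwise we use $(N(t))_m\le(Z_z)_m+(N^0(t))_m$. We have $\E(Z_z)_2\le z^2-z+1/4$, and $Z_z-i\le(K-i)t$ for $i\ge2$. Therefore
\[
\frac{\E(Z_z)_m}{(K)_mt^m}\le\frac{z^2-z+1/4}{z^2-zt}\le1-\frac{0.65}z.
\]
Next, $q_k\le\binom Kkt_k^k$ and Stirling's formula give
\[
\frac{\E(N^0(t))_m}{(K)_mt^m}\le z^{-m}\sum_{k\ge m}\frac{(k\alpha)^k}{(k-m)!}
\le\frac{z^{-m}\,m!\,(e\alpha)^m}{\sqrt{2\pi m}\,(1-e\alpha)^{m+1}}\le1.45\Big(\frac{0.14m}z\Big)^m\le\frac{0.16}z,
\]
where the last step uses $(m/z)^{m-1}\le e$. The two ratios sum to less than one, as required.

Finally, let $t>\alpha$ and $v=(t-\alpha)/(1-\alpha)$. The left side of \eqref{eq:wnd} equals $\E\prod_{j\in C}(v+(1-v)\id_{\{P_j\le\alpha\}})$. Expanding the product bounds it by $(v+(1-v)\alpha)^{|C|}=t^{|C|}$.
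\end{proof}

Define $s_\infty(\alpha)$ by \eqref{eq:rec} with $(k\alpha)^m/m!$ in place of $\beta_m(t_k)$, and let $\alpha_*=\sup\{\alpha:s_\infty(\alpha)\le1\}$. Numerical evaluation of the recursion gives $\alpha_*\approx0.38$, so $1/\alpha_*\approx2.6$.

\begin{corollary}[Optimal correction factor]
Under \eqref{eq:wnd}, $\p(S_K(\bP)\le\alpha)\le\alpha/\alpha_*$ for all $K$ and $\alpha$. No smaller factor is valid for all vectors satisfying \eqref{eq:wnd}.
\end{corollary}
\begin{proof}
The first step above shows that $s_\infty(\alpha)$ is the maximum of $\sum p_j$ under the limiting version of \eqref{eq:lp}. Hence $s_K\le s_\infty$. Rescaling a feasible sequence shows that $s_\infty(\alpha)/\alpha$ is increasing, which gives the bound. Each $q_k$ converges as $K\to\infty$. So for $\alpha>\alpha_*$ and large $K$, the rejection probability can equal one.
\end{proof}

\section{The false discovery rate of the BH procedure}\label{sec:fdr}

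The BH procedure rejects the $R=\max\{k\ge0:N(t_k)\ge k\}$ smallest p-values. If $V$ of these are null, then $\FDR=\E[V/(R\vee1)]$. In this section, $\ell=\log(1/\alpha)$.

\subsection{Negative Gaussian dependence}

Our main result follows.

\begin{theorem}[Sharp Gaussian bounds]\label{th:main}
There is a function $\epsilon$, with $\epsilon(\alpha)\to0$ as $\alpha\downarrow0$, such that the following hold for every $K$, every $\cN$ and every negatively Gaussian dependent $\bP$.
\begin{enumerate}
\item[(i)] $\FDR\le(1+K_0/K+\epsilon(\alpha))\alpha$.
\item[(ii)] For one-sided z-tests, $\FDR\le(1+\epsilon(\alpha))\alpha$.
\end{enumerate}
Moreover, as $\alpha\downarrow0$, the supremum of $\FDR/\alpha$ over all such models tends to $2$, and the supremum over z-tests tends to $1$.
\end{theorem}

Since the FDR never exceeds one, (i) gives a correction that does not depend on the level.

\begin{corollary}\label{cor:C}
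There is an absolute constant $C$ such that $\FDR\le C\alpha$ for all $\alpha\in(0,1)$ and all negatively Gaussian dependent $\bP$.
\end{corollary}

The constant $2$ arises because one null can be counted twice: once when it is rejected alone, and once when it is rejected together with many non-nulls. We give this example now and prove (i) and (ii) in Section~\ref{sec:proof}.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}]
Independent uniform nulls with $K_0=K$ have $\FDR=\alpha$, which settles z-tests. For the constant $2$, fix an integer $d$, and let $m=\lfloor\exp(\ell^{3/4})\rfloor$ and $K=m(d+1)$. Put $c_1=c(t_1)$ and $c_2=c(t_{m+1})$. Both are asymptotic to $\sqrt{2\ell}$, and $c_1-c_2\to\infty$ by \eqref{eq:haz}.

Take $md$ independent nulls $P_i=\Q(X_i)$, in $m$ groups of size $d$. Let $T_g$ be the sum of the $X_i$ in group $g$. Give this group one non-null p-value, equal to $t_{m+1}$ if $T_g\le(c_1+c_2)/2$ and to $1$ otherwise. It is a decreasing function of $-T_g/\sqrt d$, so $\bP$ is negatively Gaussian dependent.

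Fix a null $i$ in group $g$. Let $F_i$ be the event that all other nulls exceed $\alpha$ and all non-nulls outside $g$ equal $t_{m+1}$. It is independent of $X_i$, and $\p(F_i)\ge1-K\alpha-m\Q(c_2/\sqrt d)\to1$.

Given $P_i\le t_1$, we have $X_i\ge c_1$, so the non-null of group $g$ equals $1$ with probability tending to one. On $F_i$ we then have $R=V=1$. Given $P_i\le t_{m+1}$, we have $X_i-c_2\to0$ in probability, so that non-null equals $t_{m+1}$ with probability tending to one. On $F_i$ we then have $R=m+1$ and $V=1$. These $2md$ events are disjoint, and therefore
\[
\FDR\ge(1-o(1))\,md\Big(t_1+\frac{t_{m+1}}{m+1}\Big)=\Big(\frac{2d}{d+1}-o(1)\Big)\alpha.
\]
Now let $d\to\infty$.
\end{proof}

\begin{remark}\label{rem:z}
The bound $\alpha+O(\alpha^2)$ fails even for z-tests. Take $K=\lceil100\ell\rceil$ and $K-1$ independent nulls $\Q(X_i)$, and let $T=\sum_{i<K}X_i$. Let $X_K=-T/\sqrt{K-1}$, and choose $\mu_K$ so that $P_K\le t_2$ exactly when $T\le c(t_1)$. Put $G(t)=\p(T\le c(t_1)\mid P_1\le t)$. The outcomes with $V=1$ and $R\in\{1,2\}$ give
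\[
\FDR\ge(K-1)t_1\big(1+G(t_2)-G(t_1)-2K\alpha\big).
\]
Given $P_1\le t_k$ with $k\in\{1,2\}$, the variable $c(t_1)(X_1-c(t_k))$ converges in moments to a standard exponential. Also $c(t_1)(c(t_1)-c(t_2))\to\log2$. Expanding $\Phi$ at zero gives $G(t_2)-G(t_1)\sim\varphi(0)\log2/\sqrt{2\ell K}$. Hence $\FDR\ge\alpha(1+0.009/\ell)$ for small $\alpha$.
\end{remark}

\subsection{Negative association and negative regression dependence}

The nonparametric notions do not remove the logarithm. Our example adapts that of Su \citep{Su}, in which the number of small non-nulls tracks the smallest null. Here a few independent non-nulls do the tracking, and deterministic non-nulls amplify their effect.

\begin{theorem}\label{th:na}
The supremum of the FDR over all $K$ and all negatively associated $\bP$ with uniform nulls is $(1+o(1))\alpha\log(1/\alpha)$ as $\alpha\downarrow0$. The same holds for negative regression dependent $\bP$.
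\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:crw}, from \citep[Theorem~19]{CRW}. For the lower bound, let $K=\lfloor1/(\alpha\ell)\rfloor$. We use $m=\lceil\ell^2\rceil$ random non-nulls and $\lfloor K/\ell\rfloor$ deterministic ones, so $K_0\sim K$.

The random non-nulls are independent and equal $0$ or $1$ with probability $1/2$ each. Let $T$ be the number of zeros and $F$ its distribution function. Put $U=F(T-1)+\zeta\,(F(T)-F(T-1))$, with $\zeta$ an independent uniform. Then $U$ is uniform, and it is decreasing in the non-null p-values. Let $I$ be uniform on $\cN$ and let the $\xi_i$ be standard uniform, all independent. The nulls are defined in one of two ways.

\emph{Negative association.} Let $Q=U/K_0$ if $U\le K_0\alpha$, and $Q=1$ otherwise. Put $Q_I=Q$, $Q_i=1$ for $i\ne I$, and $P_i=Q_i\wedge(\alpha+(1-\alpha)\xi_i)$. Each $P_i$ is uniform. Consider increasing functions $f,g$ of disjoint subsets of the $Q_i$ and the non-nulls.

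Given $I$, at most one of them, say $f$, involves $Q$. Condition also on $\zeta$ and on the non-nulls that are not arguments of $g$. Then $f$ decreases and $g$ increases in the remaining independent variables, and the law of $g$ is unchanged. Harris's inequality \citep{Har} gives $\mathrm{Cov}(f,g\mid I)\le0$. Next, let $f_0,g_0$ be the means when every $Q_i$ is replaced by $1$. The variables $f_0-\E[f\mid I]$ and $g_0-\E[g\mid I]$ are nonnegative with product zero, so their covariance is non-positive. Thus $\mathrm{Cov}(f,g)\le0$. Adjoining independent variables and applying increasing functions to disjoint subsets both preserve negative association \citep[P6, P7]{JP}. Hence $\bP$ is negatively associated.

\emph{Negative regression dependence.} Let $P_I=Q=1-(1-U)^{1/K_0}$, and $P_i=Q+(1-Q)\xi_i$ for $i\ne I$. The nulls are then independent uniforms with minimum $Q$. Given the nulls, the zeros form a uniformly random set whose size $T$ increases with $Q$. So raising one null leaves the other nulls unchanged in law and stochastically lowers the non-nulls. Raising one random non-null leaves the other non-nulls unchanged and lowers $U$, hence all the nulls. This is the required property.

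\emph{The FDR.} Let $\mathcal S=\{s:\alpha\ell^4\le F(s)\le\ell^{-3}\}$. For $s\in\mathcal S$, put $k(s)=\lceil\gamma F(s)/\alpha\rceil$, where $\gamma=K/(K_0(1-1/\ell))\to1$. In both constructions, $Q\le t_{k(s)}$ on $\{T=s\}$. Also $\p(T=s)\ge F(s)/(m+1)\ge\alpha$ on $\mathcal S$. So $k(s)-s-1$ is increasing on $\mathcal S$, and it lies between $0$ and $K/\ell$.

Place the deterministic non-nulls at the points $t_{k(s)}$ and at $1$, so that exactly $k(s)-s-1$ of them are at most $t_{k(s)}$ for each $s\in\mathcal S$. Given $T=s\in\mathcal S$, with probability at least $1-K\alpha\to1$ only one null is at most $\alpha$. In that case $N(t_{k(s')})=k(s')-(s'-s)$ for $s'\ge s$, and $N$ does not jump elsewhere in $(t_{k(s)},\alpha]$. Hence $R=k(s)$ and $V=1$, which gives
\[
\FDR\ge(1-o(1))\,\alpha\sum_{s\in\mathcal S}\frac{F(s)-F(s-1)}{F(s)}.
\]
By Hoeffding's inequality, $s/m\to1/2$ uniformly on $\mathcal S$. So nearby binomial probabilities have ratios tending to one, and $F(s\pm1)/F(s)\to1$ uniformly. The sum is therefore asymptotic to $\sum_{s\in\mathcal S}\log(F(s)/F(s-1))\sim\ell$.
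\end{proof}

\section{Proof of the Gaussian upper bounds}\label{sec:proof}

We split the FDR according to the size of $R$. Small values contribute about $\alpha K_0/K$, because few statistics are then near the threshold and a typical null cannot move them. Large values contribute about $\alpha$, because the thresholds are then close together on the Gaussian scale. For z-tests, one of the two ranges is negligible.

\subsection{Setup}

Fix $\eta\in(0,1/2)$, and let $L=\log(K/\alpha)$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\alpha\downarrow0$. They may depend on $\eta$ but are uniform in $K$ and in the model. It suffices to prove (i) and (ii) with $\epsilon(\alpha)$ replaced by $6\eta+o(1)$.

Almost surely, $P_j\le t_k$ if and only if $X_j\ge\theta_j(k)$, for some thresholds decreasing in $k$. Nulls satisfy $\theta_j(k)\ge c(t_k)$. The FDR is continuous in $\Sigma$ and the thresholds, so we may assume that $\Sigma$ is positive definite and the thresholds are finite. Put
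\[
M(k)=\E N(t_k)=\sum_j\Q(\theta_j(k)).
\]
The matrix $A=I-\Sigma$ has nonnegative entries and largest eigenvalue below one. By the Perron--Frobenius theorem, its spectral radius is below one. In particular $\Sigma\preceq2I$.

For a null $i$, let $Y=(X_j)_{j\ne i}$, $\Gamma=\mathrm{Cov}(Y)$ and $a=(A_{ij})_{j\ne i}$. Then $a\ge0$, $\|a\|<1$ and $a^\top\Gamma^{-1}a<1$. We have $Y=W-aX_i$, where $W$ is independent of $X_i$. Its covariance $\Gamma-aa^\top$ has non-positive off-diagonal entries. Write $\p_x$ and $\E_x$ for conditioning on $X_i=x$.

Let $N_i(k)=1+|\{j\ne i:X_j\ge\theta_j(k)\}|$ and $R_i=\max\{k:N_i(k)\ge k\}$. The usual leave-one-out identity says that $i$ is rejected exactly when $P_i\le t_{R_i}$, and that $R=R_i$ in this case. Thus, for an interval $J\subseteq\cK$,
\[
\FDR(J):=\E\Big[\frac V{R\vee1}\id_{\{R\in J\}}\Big]\le\frac\alpha K\sum_{i\in\cN}g_i(J),\qquad
g_i(J):=\E\Big[\frac{\id\{R_i\in J,\ \Q(X_i)\le t_{R_i}\}}{t_{R_i}}\Big].
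\]
Cut $J$ into $n=O(1+\log(\max J/\min J))$ consecutive \emph{blocks} $b$ with $\max b\le(1+\eta)\min b$. Let $h_b(Y)$ be the indicator that $N_i(k)\ge k$ for some $k\in b$. It is increasing in $Y$, so $H_b(x)=\E_xh_b$ is decreasing in $x$. Put
\[
x_-=c(t_{\max J}),\qquad x_+=c(\eta t_{\min J}).
\]
For small $\alpha$, we have $0\le x_-\le x_+\le2\sqrt L$.

\subsection{Four lemmas}

\begin{lemma}\label{lem:block}
For every null $i$,
\begin{align}
g_i(J)&\le\eta+(1+\eta)\Big(1+\sum_b\big(H_b(x_-)-H_b(x_+)\big)\Big),\label{eq:flip}\\
g_i(J)&\le\eta+2n\sup_{x_-\le x\le x_+}\p_x(R_i\in J).\label{eq:crude}
\end{align}
\end{lemma}
\begin{proof}
Fix $W$ and integrate over $u=\Q(X_i)$. The values $u\le\eta t_{\min J}$ contribute at most $\eta$, and the values $u>t_{\max J}$ contribute nothing. For the rest, $x=c(u)$ lies in $[x_-,x_+]$. Each block that $R_i$ visits contributes at most $t_{\max b}/t_{\min b}\le1+\eta$. If $R_i\in J$, then $R_i$ lies in the last block with $h_b(W-ax)=1$. By monotonicity, every visited block, with at most one exception, has $h_b=1$ at $x_-$ and $h_b=0$ at $x_+$. Taking expectations gives \eqref{eq:flip}. For \eqref{eq:crude}, average over $W$ first and bound each block separately.
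\end{proof}

The next lemma controls the change in $H_b$. Given nonempty closed intervals $I_j\subseteq\R$ and $\lambda\ge1$, define functions of $y$ by
\[
D_j=\sinh^2\big(\lambda\operatorname{dist}(y_j,I_j)\big),\qquad\sigma_j=\frac1{1+D_j},\qquad r=a^\top(\Gamma+D)^{-1}a\in[0,1),
\]
where $D=\operatorname{diag}(D_j)_{j\ne i}$. For a fixed $D$, the number $r$ is the fraction of the variance of $X_i$ explained by observing each $X_j$ with independent noise of variance $D_j$.

\begin{lemma}\label{lem:stein}
Suppose that $\theta_j(k)\in I_j$ for all $k\in b$ and $j\ne i$. Let $Z\sim\mathrm N(x_0,1)$ be independent of $W$, and evaluate $r$ at $W-aZ$. For every Lipschitz $\psi:\R\to[0,1]$,
\[
\E[-H_b'(Z)\psi(Z)]\le\E[r\,\psi'(Z)_+]+2\lambda\big(\E[\psi(Z)^2]\,\E r\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Write $h=h_b$ and $w=(\Gamma+D)^{-1}a$. The distributional derivative $\partial_jh$ is a measure carried by the hyperplanes $y_j=\theta_j(k)$, $k\in b$, on which $D_j=0$. Since $a=\Gamma w+Dw$,
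\[
-H_b'(x)=\E_x[a\cdot\nabla h]=\E_x[(\Gamma w)\cdot\nabla h].
\]
The field $w$ is $C^1$, with Jacobian $\nabla w=-(\Gamma+D)^{-1}\Lambda$, where $\Lambda=\operatorname{diag}(D_j'w_j)$. We have $(D_j')^2=4\lambda^2D_j(1+D_j)$. Since $w$ and $Dw=a-\Gamma w$ are bounded, so is $\nabla w$.

The vector $(Z,W-aZ)$ is Gaussian with covariance $\Sigma$, and $\Sigma$ maps $(0,w)$ to $(-r,\Gamma w)$. Gaussian integration by parts, applied to $\psi h$, gives
\[
\E[-H_b'(Z)\psi(Z)]=\E[rh\psi'(Z)]+\E[h\psi(Z)\xi].
\]
Here $\xi$ is the Gaussian divergence of the field $(0,w)$. Its second moment is \citep[Section~1.3]{Nua}
\[
\E\xi^2=\E[w^\top\Gamma w]+\E\tr\big((\Gamma\nabla w)^2\big).
\]
Let $G=I-D^{1/2}(\Gamma+D)^{-1}D^{1/2}$, so that $0\preceq G\preceq I$. A positive definite matrix $B$ has $(B^{-1})_{jj}\ge1/B_{jj}$, and hence $\sum_lG_{jl}^2\le G_{jj}\le\sigma_j$. Using $\Gamma(\Gamma+D)^{-1}=I-D(\Gamma+D)^{-1}$, we find
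\[
\tr\big((\Gamma\nabla w)^2\big)=\sum_{j,l}G_{jl}^2\Lambda_{jj}\Lambda_{ll}\le\sum_j\sigma_j\Lambda_{jj}^2=4\lambda^2w^\top Dw.
\]
As $w^\top(\Gamma+D)w=r$, this gives $\E\xi^2\le4\lambda^2\E r$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

To bound $r$ we use its expansion over walks, a standard tool for Gaussian graphical models \citep{MJW}. A \emph{walk} is a sequence $(i,j_1,\dots,j_p,i)$ with $p\ge1$ and all $j_s\ne i$. Its \emph{weight} is $A_{ij_1}A_{j_1j_2}\cdots A_{j_pi}\ge0$. The Neumann series gives
\begin{equation}\label{eq:walk}
r=\sum_{\text{walks}}(\text{weight})\,\sigma_{j_1}\cdots\sigma_{j_p}.
\end{equation}
The weights sum to $a^\top\Gamma^{-1}a<1$. Let $\rho_i$ be the total weight of the walks in which every $j_s$ is non-null. We write $r_i$ for $r$ when $i$ varies.

\begin{lemma}\label{lem:r}
\begin{enumerate}
\item[(a)] If the intervals $I_j$, $j\in\cK$, do not depend on $i$, then $\sum_{i\in\cN}r_i\le2\sum_{j\in\cK}\sigma_j$ at every point of $\R^K$.
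\item[(b)] For each null $i$, we have $r\le\sum_{j\ne i}\omega_j\sigma_j$, where the constants $\omega_j\ge0$ depend only on $(\Sigma,\cN,i)$ and satisfy $\sum_j\omega_j\le1$ and $\sum_{j\notin\cN}\omega_j=\rho_i$.
\item[(c)] $\sum_{i\in\cN}\rho_i\le K-K_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $D$ to all $K$ coordinates. The maximum of $2z^\top\Sigma e_i-z^\top(\Sigma+D)z$ over $z$ is $(\Sigma(\Sigma+D)^{-1}\Sigma)_{ii}$. Under the constraint $z_i=0$ it is $r_i$. Since $\Sigma^2\preceq2\Sigma$,
\[
\sum_ir_i\le2\tr\big(\Sigma(\Sigma+D)^{-1}\big)=2\sum_j\big(1-D_j((\Sigma+D)^{-1})_{jj}\big)\le2\sum_j\sigma_j.
\]
(b) In each walk, mark the first null among $j_1,\dots,j_p$, or mark $j_1$ if there is none. Let $\omega_j$ be the total weight of the walks marked $j$. In \eqref{eq:walk}, keep only the marked factor $\sigma_j$.

(c) Let $\Sigma_1$ be the non-null block of $\Sigma$. Let $B$ be the block of $A$ with non-null rows and null columns. Then $\sum_i\rho_i=\tr(\Sigma_1^{-1}BB^\top)$. Setting the null block of $A$ to zero does not increase its spectral radius, so $I-A$ stays positive definite. Its Schur complement gives $BB^\top\preceq\Sigma_1$.
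\end{proof}

\begin{lemma}\label{lem:conc}
If $M(k)\ge\max(KL^{-21},L^3k)$, then $\p_x(N_i(k)<k)=O(L^{-3})$ for all nulls $i$ and all $x\in[0,2\sqrt L]$.
\end{lemma}
\begin{proof}
Indices with $\Q(\theta_j(k))<L^{-21}/2$ contribute at most half of $M(k)$. The index $i$ and the indices with $a_j>1/L$ contribute at most $L^2+1$. Every other $j$ has $\theta_j(k)_+=O(\sqrt{\log L})$, so
\[
\p_x(X_j\ge\theta_j(k))=\Q\Big(\frac{\theta_j(k)+a_jx}{(1-a_j^2)^{1/2}}\Big)\ge\Q\big(\theta_j(k)_++3L^{-1/2}\big)\ge\frac{\Q(\theta_j(k))}3.
\]
Thus $\E_xN_i(k)\ge M(k)/7\ge2k$. The conditional variance is at most this mean, and Chebyshev's inequality gives the bound $28/M(k)$.
\end{proof}

\subsection{Few rejections}

Let $k_1=KL^{-15}$ and $J=\{k\in\cK:k\le k_1\}$, which has $O(L)$ blocks. We claim that
\begin{equation}\label{eq:small}
\FDR(\{k\le k_1\})\le(K_0/K+2\eta+o(1))\alpha.
\end{equation}
By \eqref{eq:flip}, it suffices to prove for each block that
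\begin{equation}\label{eq:avg}
\frac1K\sum_{i\in\cN}\big(H_b(x_-)-H_b(x_+)\big)=O(L^{-3/2}).
\end{equation}
Let $k=\max b$. If $M(k)>KL^{-12}$, then $1-H_b(x_+)=O(L^{-3})$ by Lemma~\ref{lem:conc}, and \eqref{eq:avg} follows.

Otherwise, apply Lemma~\ref{lem:stein} with $I_j=[\theta_j(k),\infty)$, $\lambda=L$, $\psi=1$ and any $x_0\ge0$. By \eqref{eq:walk}, $r_i$ is now increasing in $y$, so its mean is largest at $x_0=0$. That mean is $\E r_i$, taken under the original law of $X$. Hence
\[
\varphi(1)\big(H_b(x_0)-H_b(x_0+1)\big)\le2L(\E r_i)^{1/2}.
\]
Covering $[x_-,x_+]$ by unit intervals gives $H_b(x_-)-H_b(x_+)=O(L^{3/2}(\E r_i)^{1/2})$. A change of measure and Cauchy--Schwarz give $\Q(\theta-1)\le2\Q(\theta)^{1/2}$. Therefore
\[
\E\sigma_j\le\Q(\theta_j(k)-1)+4e^{-2L}\le2\Q(\theta_j(k))^{1/2}+4e^{-2L}.
\]
By Lemma~\ref{lem:r}(a) and Jensen's inequality,
\[
\frac1K\sum_{i\in\cN}\E r_i\le4(M(k)/K)^{1/2}+8e^{-2L}=O(L^{-6}).
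\]
One more application of Cauchy--Schwarz proves \eqref{eq:avg}.

\subsection{Many rejections}

Let $k_2=KL^{-30}$ if $K\le\alpha^{-2}$, and $k_2=K^{0.8}$ otherwise. We claim that
\begin{equation}\label{eq:large}
\FDR(\{k>k_2\})\le(1+4\eta+o(1))\alpha.
\end{equation}
Since $k_2\le k_1$ for small $\alpha$, adding \eqref{eq:small} and \eqref{eq:large} proves Theorem~\ref{th:main}(i). Let $J=\{k\in\cK:k>k_2\}$.

\emph{The case $K>\alpha^{-2}$.} Let $V_b$ count the nulls that are at most $t_{\max b}$. Its mean and variance are at most $\alpha\max b$. On $\{R\in b\}$,
\[
V/R\le(1+\eta)\big(\alpha+|V_b-\E V_b|/\max b\big).
\]
Thus $\FDR(J)\le(1+\eta)(\alpha+n(\alpha/k_2)^{1/2})$. Here $n=O(\log K)$ and $(\alpha/k_2)^{1/2}\le\alpha K^{-0.15}$, which proves \eqref{eq:large}.

\emph{The case $K\le\alpha^{-2}$.} Now $n=O(\log L)$ and $x_-=c(\alpha)\ge\sqrt{L/3}$. By \eqref{eq:haz},
\[
x_+-x_-\le\delta:=L^{-2/5}.
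\]
We show that every null satisfies
\begin{equation}\label{eq:gi}
g_i(J)\le(1+2\eta)(1+\rho_i+\eta)+o(1).
\end{equation}
Summing over $i$ and using Lemma~\ref{lem:r}(c) then gives \eqref{eq:large}.

Suppose first that $a_j^2\le1-\eta$ for all non-nulls $j$. Apply Lemma~\ref{lem:stein} with $x_0=x_-$, $\lambda=L^{1/10}$ and $I_j=[\theta_j(\max b),\theta_j(\min b)]$. Write $r^b$ and $\sigma_j^b$ for the resulting functions. Let $\psi$ equal $1$ on $[x_-,x_-+\delta]$, vanish outside $[x_--\delta,x_-+2\delta]$, and be linear in between. This gives
\[
\varphi(\delta)\big(H_b(x_-)-H_b(x_+)\big)\le\frac{\varphi(0)}\delta\int_{x_--\delta}^{x_-}\E_xr^b\,\mathrm dx+O(\lambda\sqrt\delta).
\]
The errors sum over the blocks to $O(L^{-1/10}\log L)$. Now fix $x\in[x_--\delta,x_-]$.

For a non-null $j$, the intervals $I_j$ of different blocks have disjoint interiors. Under $\p_x$, the density of $X_j$ is at most $(2\pi\eta)^{-1/2}$. The integral of $\sigma_j^b$ outside $I_j$ is $2/\lambda$. Hence
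\[
\sum_b\E_x\sigma_j^b\le1+O(n/\lambda)=1+o(1).
\]
For a null $j$, we have $I_j\subseteq[x_-,\infty)$. Under $\p_x$, the mean of $X_j$ is non-positive and its variance is at most one. Hence
\[
\sum_b\E_x\sigma_j^b\le n\big(\Q(x_-/2)+4e^{-\lambda x_-}\big)=o(1).
\]
By Lemma~\ref{lem:r}(b), $\sum_b\E_xr^b\le\rho_i+o(1)$. So \eqref{eq:flip} gives \eqref{eq:gi}.

Suppose instead that $a_l^2>1-\eta$ for some non-null $l$. The walk $(i,l,i)$ shows that $\rho_i>1-\eta$. Let $R_i^0$ and $R_i^1$ be the values of $R_i$ when $P_l$ is replaced by $0$ and by $1$. If $P_l\le t_{R_i^0}$, then $R_i=R_i^0$, and otherwise $R_i=R_i^1$. Thus $g_i(J)$ is at most the sum of the two corresponding quantities, and Lemma~\ref{lem:block} applies to each.

Both modified counts depend only on the coordinates outside $\{i,l\}$. Let $\tilde a$ and $\tilde\Gamma$ be the restrictions of $a$ and $\Gamma$ to these coordinates. Then $\tilde r=\tilde a^\top\tilde\Gamma^{-1}\tilde a$ is the total weight of the walks avoiding $l$, so $\tilde r\le1-a_l^2\le1/2$. Under $\p_x$, these coordinates have law $\mathrm N(-\tilde ax,\tilde\Gamma-\tilde a\tilde a^\top)$, and
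\[
\tilde a^\top(\tilde\Gamma-\tilde a\tilde a^\top)^{-1}\tilde a=\tilde r/(1-\tilde r)\le1.
\]
Their laws at $x_-$ and $x_+$ therefore differ by at most $\delta$ in total variation. By \eqref{eq:flip},
\[
g_i(J)\le2\eta+2(1+\eta)(1+n\delta)=2(1+2\eta)+o(1).
\]
This implies \eqref{eq:gi}, since $1+\rho_i+\eta>2$.

\subsection{One-sided z-tests}

Here $\theta_j(k)=c(t_k)-\mu_j$. We show that at least one of $\FDR(\{k>k_1\})$ and $\FDR(\{k\le k_2\})$ is at most $(\eta+o(1))\alpha$. With \eqref{eq:small} or \eqref{eq:large}, respectively, this proves Theorem~\ref{th:main}(ii).

\emph{The case $K\le\alpha^{-2}$.} We may assume $k_2\ge1$, since otherwise the second range is empty.

Suppose that $M(K)\le KL^{-20}$. For $x\ge0$, monotonicity gives
\[
\p_x(X_j\ge\theta)\le\p(X_j\ge\theta\mid X_i\le x)\le2\Q(\theta).
\]
The event $R_i>k_1$ requires $N_i(K)-1\ge k_1/2$. By Markov's inequality, $\p_x(R_i>k_1)=O(L^{-5})$. Now apply \eqref{eq:crude} to the first range.

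Suppose that $M(K)>KL^{-20}$, and let $k=\lfloor k_2\rfloor+1$. Indices with $\Q(\theta_j(K))\ge L^{-20}/2$ contribute at least half of $M(K)$. They satisfy $\theta_j(K)_+=O(\sqrt{\log L})$ and $\theta_j(k)\le\theta_j(K)+\delta$. Hence $M(k)\ge KL^{-20}/3$. Lemma~\ref{lem:conc} gives $\p_x(R_i\le k_2)=O(L^{-3})$. Now apply \eqref{eq:crude} to the second range, which has $O(L)$ blocks.

\emph{The case $K>\alpha^{-2}$.} Here $k_1\ge K^{0.9}$ for small $\alpha$.

Suppose that $M(k)\le k/2$ for all $k>k_1$. For a block $b$ of the first range, $R\in b$ requires $N(t_{\max b})\ge\frac23\max b$. Chebyshev's inequality gives $\p(R>k_1)=O(K^{-0.9}\log K)=o(\alpha)$.

Otherwise, take $k>k_1$ with $M(k)>k/2$. Put $t=t_k$, $x=c(t)$ and $y=c(t/(4\alpha))$, so that $0<y<x$. Indices with $x-\mu_j>y$ contribute at most $k/4$ to $M(k)$, so the others contribute at least $k/4$. Let $d=x/100$, $t'=\Q(x+d)$ and $k'=Kt'/\alpha$. For small $\alpha$ we have $t'\ge t^{1.03}$, and so $k'\ge K^{0.85}$.

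By \eqref{eq:haz}, $x-y\ge\log(1/(4\alpha))/(2x)$. The hazard rate is increasing and has slope at least $1/2$ on $[0,\infty)$. Thus every $j$ with $x-\mu_j\le y$ satisfies
\[
\frac{\Q(x+d-\mu_j)}{\Q(x-\mu_j)}\ge\frac{\Q(y+d)}{\Q(y)}\ge\frac{t'}t\,e^{d(x-y)/2}\ge\frac{t'}t\,(4\alpha)^{-1/400}.
\]
It follows that $M(\lceil k'\rceil)\ge(4\alpha)^{-1/400}k'/4\ge2\lceil k'\rceil$ for small $\alpha$. By Chebyshev's inequality, $\p(R\le k_2)=O(K^{-0.85})=o(\alpha)$. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Conclusion}\label{sec:conc}

We have determined the leading term of the worst-case FDR of the BH procedure under the three main notions of negative dependence, and the exact worst case of the Simes test at conventional levels.

\textbf{Practical implications.} For negatively correlated one-sided z-tests, uncorrected BH is valid to first order at small levels, whatever the number of tests and the signal strengths. If only negative association is known, the logarithmic correction of \citep{CRW} is needed. The error term in Theorem~\ref{th:main} decays slowly, and our proof gives no useful numerical value for the constant in Corollary~\ref{cor:C}. So at levels such as $0.05$, \eqref{eq:crw} remains the explicit guarantee.

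\textbf{Open problems.} We do not know whether $\FDR\le2\alpha$ holds at every level under negative Gaussian dependence; by Theorem~\ref{th:main}, no smaller constant is possible. For z-tests, the relative excess in Remark~\ref{rem:z} has order $1/\log(1/\alpha)$, and we have no matching upper bound. For the Simes test with $\alpha>0.1$, we have not shown that the maximum in Theorem~\ref{th:simes} is attained with exactly uniform marginals.

\end{document}
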